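# On the limit laws of the adaptive Metropolis algorithm without drift conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adaptive Metropolis (AM) algorithm imitates the Metropolis chain that knows the covariance of the target. We prove that the imitation is asymptotically exact. On the event that the adapted parameters remain stable, an additive functional, under any centring and any diverging normalization, has a limit law along the AM chain if and only if it has one along the ideal chain, and the two laws coincide. In particular, the Kipnis–Varadhan central limit theorem holds. The strong law holds for every integrable function. With Student or defensive proposals, the only assumption on the target is a finite second moment. Gaussian proposals need one further condition, which is met by all unimodal densities and all densities with a uniformly continuous logarithm. The probability of instability tends to zero with the length of the burn-in, and is zero if re-projections are used. The proof replaces drift conditions by estimates in the Dirichlet norm, and applies to a general class of reversible adaptive algorithms.

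## 1. Introduction

Markov chain Monte Carlo (MCMC) estimates an integral $\pi(f)$ by averaging $f$ along a Markov chain with invariant law $\pi$. For the random-walk Metropolis chain on $\mathbb R^d$ this needs almost no hypotheses. For every target density, the averages of every integrable function converge [22]. By the theorem of Kipnis and Varadhan [15], those of a square integrable function are asymptotically normal as soon as their asymptotic variance is finite. The practical difficulty lies in the proposal, whose shape should match the covariance of $\pi$.

The Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen [14] estimates this covariance from its own past. It thus imitates an *ideal chain*, the Metropolis chain that is given the limit of the estimate in advance. The basic question is whether anything is lost in the imitation. Adaptation can destroy convergence [19], and some convergent schemes have a larger asymptotic variance than their limiting kernel [5].

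The known answers ask much more of the target than the ideal chain does. The strong law of [14] concerns bounded densities with bounded support. Andrieu and Moulines [3] derived a strong law and a central limit theorem from a simultaneous geometric drift condition, using re-projections. Andrieu and Atchadé [2] compared the adaptive and the limiting chain under similar conditions. Saksman and Vihola [21] removed the re-projections for targets with super-exponential tails and regular contours. Later work allows polynomial drift [6], slowly deteriorating drift constants [11, 12] or, in special cases, no regularization of the covariance [23]. Convergence in law follows from diminishing adaptation and the containment condition of Roberts and Rosenthal [19]. Containment has been deduced from drift, from confining the adaptation to a bounded set [10], and from assumed tightness [9]. See [16] for a recent account. As far as we know, the central limit theorems for these algorithms all rest on quantitative ergodicity assumptions, and non-Gaussian limits have not been treated.

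We show that asymptotically nothing is lost. Let $\pi$ have a finite second moment, let $(X_k)$ be the AM chain and let $(Z_k)$ be the ideal chain. Let $\mathcal G$ be the event that the adapted parameters neither tend to infinity nor degenerate. Our main result, Theorem 8, gives the strong law on $\mathcal G$ for every integrable function. Moreover, conditionally on $\mathcal G$, for every measurable $f$, all $a_n\to\infty$, all $b_n$ and every law $\mathcal L$,

$$
\frac1{a_n}\Big(\sum_{k=1}^n f(X_k)-b_n\Big)\Rightarrow\mathcal L
\quad\text{if and only if}\quad
\frac1{a_n}\Big(\sum_{k=1}^n f(Z_k)-b_n\Big)\Rightarrow\mathcal L. \tag{1}
$$

Thus the Kipnis–Varadhan theorem passes to the AM chain with the ideal variance, and so does every stable or otherwise anomalous limit theorem. With Student or defensive proposals, the target may be discontinuous, unbounded or of disconnected support, and the ideal chain may converge arbitrarily slowly. With Gaussian proposals we need a weak extra condition, which includes the targets of [21]. The moment condition cannot be relaxed, since without it there is no ideal chain.

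The event $\mathcal G$ is exactly the event on which the algorithm estimates the first two moments consistently. We prove that $\mathbb P(\mathcal G)\to1$ as the burn-in grows, and that re-projections make the conclusions unconditional. We do not prove that $\mathbb P(\mathcal G)=1$ for the unmodified algorithm and every target. Appendix C shows that the corresponding assertion is false for general adaptation rules.

The argument has three ingredients. The first, Lemma 3, dominates the solutions of a parametrized resolvent equation by one function whose Dirichlet norm is controlled. The second, Proposition 4, uses this to bound the length of an adaptive excursion by a spectral quantity that is always integrable. The third, Lemma 5, shows that adaptation barely changes the characteristic function of a sum over an excursion. Section 2 sets up the framework, Section 3 proves a general theorem, and Section 4 applies it to the AM algorithm.

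Several tools are borrowed. We use Nummelin's splitting [17], though only in the analysis, unlike the regenerative algorithms of [13]. Our telescoping identities are modelled on the martingale decomposition of [3]. Resolvents and energy norms go back in this context to [15], and resolvents were used for adaptive chains in [6]. Deducing convergence from recurrence and local stability is a familiar pattern in stochastic approximation [4].

## 2. General framework and notation

Let $\pi$ be a probability measure on a standard Borel space $\mathbb X$, and let $\mathbb S\subset\mathbb R^D$ be open. We consider $\pi$-reversible kernels of the form

$$
P_sg(x)=g(x)+\int[g(y)-g(x)]\,p_s(x,y)\,\pi(dy),\qquad s\in\mathbb S .
$$

Here $p_s(x,y)=p_s(y,x)\ge0$ is jointly measurable and $\int p_s(x,y)\pi(dy)\le1$. For a symmetric $p\ge0$ and a real or complex function $g$, put

$$
\mathcal E[p](g):=\frac12\iint|g(y)-g(x)|^2p(x,y)\,\pi(dx)\pi(dy).
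$$

The Dirichlet form of $P_s$ is $\mathcal E_s:=\mathcal E[p_s]$. We write $\mathcal E_s(g,h)$ for the associated *bilinear* form, without complex conjugation.

An adaptive chain is a process $(X_n,S_n)$ in $\mathbb X\times\mathbb S$, adapted to a filtration $(\mathcal F_n)$, such that for some deterministic $n_0$,

$$
\mathbb P(X_{n+1}\in\cdot\mid\mathcal F_n)=P_{S_n}(X_n,\cdot),\qquad n\ge n_0 .
$$

Nothing is assumed about the process before time $n_0$. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum. The letter $c$ denotes a finite constant that may change from line to line.

## 3. Ergodicity and limit laws of reversible adaptive MCMC

We make the following assumptions, in which $K$ ranges over the compact subsets of $\mathbb S$.

**(A1)** If $\mathcal E_s(g)=0$, then $g$ is $\pi$-a.e. constant. There is a set $C$ with $\pi(C)>0$ such that, for each $K$, some $\delta>0$ satisfies
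$$
p_s\ge\delta\ \text{ on }C\times C,\qquad \pi(gP_sg)\ge(2\delta-1)\pi(g^2)
$$
for all $s\in K$ and all real $g\in L^2(\pi)$.

**(A2)** The map $s\mapsto p_s(x,y)$ is smooth. For each $K$ there are $\Gamma<\infty$ and a symmetric $\bar p$ with $\sup_x\int\bar p(x,y)\pi(dy)<\infty$ such that, for all $s\in K$ and all bounded $g$,
$$
|\partial_s^\alpha p_s|\le\bar p\quad(0\le|\alpha|\le D+3),\qquad \mathcal E[\bar p](g)\le\Gamma\mathcal E_s(g).
$$

**(A3)** For each $K$ there is $H:\mathbb X\to[0,\infty)$ with $\pi(H)<\infty$ such that $|S_n-S_{n-1}|\le H(X_n)/n$ whenever $n>n_0$ and $S_{n-1}\in K$.

The last inequality in (A1) only excludes near-periodicity. Assumption (A2) says that a small change of parameter changes the Dirichlet form by a small relative amount. None of the assumptions implies a rate of convergence, and the adaptation rule is arbitrary apart from (A3).

Let $\mathcal R$ be the event that $X_n\in C$ infinitely often and $(S_n)$ stays in some compact subset of $\mathbb S$.

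**Theorem 1.** *Assume (A1)–(A3).*

*(i) If $\pi(|f|)<\infty$, then $n^{-1}\sum_{k=1}^nf(X_k)\to\pi(f)$ almost surely on $\mathcal R$.*

*(ii) Let $(Z_k)$ be the stationary chain with kernel $P_{s_*}$, where $s_*\in\mathbb S$. Let $\mathcal A\in\mathcal F_\infty$ be an event of positive probability on which $\mathcal R$ occurs and $S_n\to s_*$. If the measurable functions $f_n:\mathbb X\to\mathbb R$ tend to zero pointwise, then*

$$
\mathbb E\Big[\exp\Big(\mathrm i\sum_{k=1}^nf_n(X_k)\Big)\,\Big|\,\mathcal A\Big]-\mathbb E\exp\Big(\mathrm i\sum_{k=1}^nf_n(Z_k)\Big)\longrightarrow0 .
$$

**Corollary 2.** *In the setting of Theorem 1(ii), the equivalence (1) holds, with its left side taken under $\mathbb P(\cdot\mid\mathcal A)$. In particular, suppose that $f\in L^2(\pi)$ and that $n^{-1}\operatorname{Var}\sum_{k=1}^nf(Z_k)\to\sigma^2<\infty$. Then, under $\mathbb P(\cdot\mid\mathcal A)$,*

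$$
n^{-1/2}\sum_{k=1}^n[f(X_k)-\pi(f)]\Rightarrow N(0,\sigma^2).
$$

*Proof.* Take $f_n=uf/a_n$ with $u\in\mathbb R$, and apply Lévy's continuity theorem. The stated central limit theorem holds for $(Z_k)$ by [15]. ∎

The choice $f_n=u\mathbf 1_{A_n}$ with $A_n\downarrow\emptyset$ shows in the same way that counts of rare events have the same limit laws along both chains.

The proof of Theorem 1 occupies the rest of this section. We begin with a reduction and some notation.

**Localization.** Fix a compact $K$ and a point $s_*\in K$, which in part (ii) is the limit of $S_n$. Modify the process by refusing the first update that would take the parameter out of $K$, and keep the parameter fixed from then on. If $S_{n_0}\notin K$, use $s_*$ throughout. The new process satisfies the same assumptions, and agrees with the old one when the latter stays in $K$. As $K$ increases, these events exhaust $\mathcal R$. We may therefore assume that $S_n\in K$ for all $n\ge n_0$.

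Let $U\supset K$ be open with compact closure in $\mathbb S$, and take $\delta,\bar p,\Gamma$ for this closure. By (A2),

$$
|p_s-p_{s'}|\le c|s-s'|\,\bar p,\qquad s,s'\in K. \tag{2}
$$

**The energy norm.** Put $\nu:=\pi(\cdot\mid C)$, $\gamma:=\delta\pi(C)^2$ and

$$
Q_s(x,dy):=P_s(x,dy)-\delta\mathbf 1_C(x)\mathbf 1_C(y)\pi(dy),\qquad \zeta:=1-Q_s1=\delta\pi(C)\mathbf 1_C .
$$

The kernel $Q_s$ is nonnegative and self-adjoint on $L^2(\pi)$. Its bilinear form and its energy are

$$
\mathcal D_s(g,h):=\pi\big(g(I-Q_s)h\big)=\mathcal E_s(g,h)+\gamma\nu(g)\nu(h),
$$
$$
\mathcal D_s(g):=\mathcal E_s(g)+\gamma|\nu(g)|^2=\mathcal E[p_s-\delta\mathbf 1_{C\times C}](g)+\gamma\nu(|g|^2).
$$

For bounded $g$, let $\|g\|:=\mathcal D_{s_*}(g)^{1/2}$. By (A2), $\mathcal D_s(g)$ is comparable to $\|g\|^2$ uniformly in $s\in U$, and $\mathcal E[\bar p](g)\le\Gamma\|g\|^2$. Furthermore,

$$
\big\||g|\big\|\le\|g\|,\qquad \|g\|^2\le2\pi(|g|^2),\qquad \mathcal D_s(1,g)=\gamma\nu(g). \tag{3}
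$$

By (A1), the spectrum of $Q_s$ lies in $[\delta-1,1]$. Hence

$$
\delta\,\mathcal D_s(g)\le\pi(|g|^2)-\pi(|Q_sg|^2). \tag{4}
$$

For a measure $\mu$, let $\|\mu\|_*$ be the supremum of $\mu(g)$ over bounded $g\ge0$ with $\|g\|\le1$.

Put $B:=1+\sup_x\int\bar p(x,y)\pi(dy)$. The nonnegative kernel
$$
\bar Pg(x):=Bg(x)+\int[g(y)-g(x)]\,\bar p(x,y)\pi(dy)
$$
dominates every $P_s$, $s\in U$. Since $\pi(|\bar Pg-Bg|^2)\le2B\,\mathcal E[\bar p](g)$, we have $\|\bar Pg\|\le c\|g\|$. Consequently, for every $k$,

$$
\nu\bar P^k\ll\pi\qquad\text{and}\qquad\|\nu\bar P^k\|_*<\infty. \tag{5}
$$

**Regenerations and tours.** After enlarging the probability space and the filtration, we have adapted indicators $J_n$, $n>n_0$, such that

$$
\begin{aligned}
\mathbb P(X_{n+1}\in dy,\ J_{n+1}=0\mid\mathcal F_n)&=Q_{S_n}(X_n,dy),\\
\mathbb P(X_{n+1}\in dy,\ J_{n+1}=1\mid\mathcal F_n)&=\zeta(X_n)\nu(dy).
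\end{aligned} \tag{6}
$$

To construct them, draw $J_{n+1}$ after $X_{n+1}$ with the appropriate conditional probability, using fresh randomness. A time $j$ with $J_j=1$ is a *regeneration*. By Lévy's conditional Borel–Cantelli lemma, there are almost surely infinitely many on $\mathcal R$. Write $\mathcal F_{j-}:=\mathcal F_{j-1}\vee\sigma(J_j)$.

A *tour* is a process obeying (6) for $n\ge0$, with parameters $S_{-1},S_0,\ldots\in K$, in which $X_0\sim\nu$ is independent of $S_{-1}$. Its length is $\tau:=\min\{k\ge1:J_k=1\}$. It is *frozen* if $S_k=S_{-1}$ for all $k$. Conditionally on any event in $\mathcal F_{j-}$ that implies $J_j=1$, the adaptive chain seen from time $j$ is a tour. Estimates valid for all tours therefore hold conditionally on $\mathcal F_{j-}$.

In any tour, the law of $X_k$ is at most $\nu\bar P^k$. For a frozen tour we have Kac's formula

$$
\mathbb E\sum_{k<\tau}f(X_k)=\pi(f)/\gamma,\qquad f\in L^1(\pi). \tag{7}
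$$

Indeed, $\lim_NQ_s^N1$ is $Q_s$-invariant, so it has zero energy and vanishes a.e. by (A1). Thus $\sum_kQ_s^k\zeta=1$ a.e., and (7) follows from the symmetry of $Q_s$.

The following lemma, proved in Appendix A, does the work usually done by a simultaneous drift function.

**Lemma 3.** *Let $v$ and $\omega$ be bounded complex functions with $\sup|\omega|<1$, let $a\in\mathbb C$, and let $u_s$ be the bounded solution of $u_s=v+\omega Q_su_s$. There is a bounded function $\bar u$ such that, for all $s,s'\in K$,*

$$
|u_s-a|\le\bar u,\qquad|u_s-u_{s'}|\le|s-s'|\,\bar u,\qquad\|\bar u\|\vee\|u_s-a\|\le c_1\|u_{s_*}-a\| .
$$

*The constant $c_1\ge1$ does not depend on $v$, $\omega$ or $a$.*

We next bound the weight of a tour, whatever the adaptation does during it. For a function $F\ge1$, write $W_k:=\sum_{i\le k}F(X_i)$ and $W:=\sum_{i<\tau}F(X_i)$.

**Proposition 4.** *Let $F\ge1$ and $\pi(F)<\infty$. There are $\varepsilon_0>0$ and a nonincreasing function $\Lambda$ with $\int_0^\infty\Lambda(t)\,dt<\infty$ for which the following holds. If a tour satisfies $|S_k-S_{k-1}|\le\eta F(X_k)$ for all $k\ge0$, and if $t>0$ and $\eta t\le\varepsilon_0$, then*

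$$
\mathbb P(W>t)\le\Lambda(t), \tag{8}
$$
$$
\mathbb E\sum_{k<\tau}\mathbf 1\{W_k\le t\}F(X_k)|g(X_k)|\le t\sqrt{\Lambda(t)}\,\|g\|\qquad\text{for all bounded }g. \tag{9}
$$

*Proof.* Put $\varepsilon_0:=1/(4c_1)$, $b:=F/(t+F)$ and $b_k:=b(X_k)$. Stop updating the parameter at the first time $\sigma$ with $W_\sigma>t$, so that $S_k=S_{\sigma-1}$ for $k\ge\sigma$. This does not change the left sides of (8) and (9). Updates now occur only when $F(X_k)\le t$, and so

$$
|S_k-S_{k-1}|\le2\eta t\,b_k\le b_k/(2c_1). \tag{10}
$$

*Step 1: the resolvent.* For bounded $\psi\ge0$, let $u_s=G_s\psi$ solve $u_s=b\psi+(1-b)Q_su_s$. On $L^2(F\pi)$ we have $G_s=(I+tA_s)^{-1}$, where $A_s:=F^{-1}(I-Q_s)$ is the bounded nonnegative self-adjoint operator with form $\mathcal D_s$. Hence $G_s$ is a symmetric contraction with respect to $\mathcal D_s$. If $\varsigma$ is the spectral measure of the function $1$ for $A_{s_*}$, then

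$$
\Lambda_0(t):=\|G_{s_*}1\|^2=\int\frac{\lambda}{(1+t\lambda)^2}\,\varsigma(d\lambda).
$$

This function is nonincreasing, and its integral over $t>0$ is at most the total mass $\pi(F)$ of $\varsigma$.

Lemma 3 with $a=0$ gives a function $\bar u$ with $\|\bar u\|\le c_1\|\psi\|$. When $\psi=1$, it gives $\|\bar u\|\le c_1\Lambda_0(t)^{1/2}$. By (3) and the same lemma,

$$
\nu(G_s\psi)=\gamma^{-1}\mathcal D_s(G_s1,\psi)\le c\,\Lambda_0(t)^{1/2}\|\psi\|. \tag{11}
$$

*Step 2: two occupation measures.* Fix $N$ and define

$$
w_k^{(1)}:=\prod_{i<k}(1-b_i),\qquad w_k^{(2)}:=w_k^{(1)}\sum_{i\le k}b_i,\qquad
\mu_l(\psi):=\mathbb E\sum_{k\le N,\ k<\tau}w_k^{(l)}b_k\psi(X_k).
$$

By (5), $\|\mu_1\|_*$ and $\|\mu_2\|_*$ are finite. Both weights satisfy $w_0=v_0$ and $w_{k+1}=(1-b_k)w_k+v_{k+1}$. For the first weight $v_k=\mathbf 1\{k=0\}$, and for the second $v_k=w_k^{(1)}b_k$.

By (6) and the equation for $u_s$,

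$$
\mathbb E[w_ku_{S_k}(X_k);k<\tau]=\mathbb E[w_kb_k\psi(X_k);k<\tau]+\mathbb E[(w_{k+1}-v_{k+1})u_{S_k}(X_{k+1});k+1<\tau].
$$

In the last term, replace $u_{S_k}$ by $u_{S_{k+1}}$, bounding the error by (10) and Lemma 3. Sum over $k<N$, and use $u_s\ge b\psi$ at time $N$. This gives

$$
\mu_l(\psi)\le\mathbb E\sum_{k\le N,\ k<\tau}\Big[v_ku_{S_k}(X_k)+\frac{(w_k-v_k)\,b_k\,\bar u(X_k)}{2c_1}\Big].
$$

For $l=1$, also replace $u_{S_0}(X_0)$ by $u_{S_{-1}}(X_0)$ and use independence. For $l=2$, use $u_s\le\bar u$. We obtain

$$
\mu_1(\psi)\le\sup_{s\in K}\nu(G_s\psi)+\frac{\mu_1(\bar u)}{2c_1},\qquad
\mu_2(\psi)\le\mu_1(\bar u)+\frac{\mu_2(\bar u)}{2c_1}. \tag{12}
$$

Take the supremum over $\|\psi\|\le1$. The last term in each inequality is at most half of the corresponding finite norm, and can be absorbed. Thus (11) gives

$$
\|\mu_1\|_*\le c\,\Lambda_0(t)^{1/2},\qquad\|\mu_2\|_*\le2c_1\|\mu_1\|_* .
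$$

Now use the second inequality in (12) once more, with $\psi=1$. It yields $\mu_2(1)\le c\,\Lambda_0(t)$. The constants do not depend on $N$, so we let $N\to\infty$.

*Step 3: conclusion.* For $k\le\sigma$ we have $w_k^{(1)}\ge\exp(-W_{k-1}/t)\ge e^{-1}$. On $\{W>t\}$ we have $\sigma<\tau$ and $\sum_{k\le\sigma}b_k\ge W_\sigma/(t+W_\sigma)\ge1/2$. On that event, therefore,

$$
\sum_{k\le\sigma}w_k^{(2)}b_k\ge\frac1{2e}\Big(\sum_{k\le\sigma}b_k\Big)^2\ge\frac1{8e},
$$

and so $\mathbb P(W>t)\le8e\,\mu_2(1)$. If $W_k\le t$, then $w_k^{(1)}b_k\ge F(X_k)/(2et)$. Hence the left side of (9) is at most $2et\,\mu_1(|g|)$. Take $\Lambda$ to be a large multiple of $\Lambda_0$. ∎

The next estimate is uniform over all functions $f$. Its point is that the dependence on the parameter is of order $r$, although the energy norms involved are of order $\sqrt r$.

**Lemma 5.** *Let $f:\mathbb X\to\mathbb R$ be measurable, and put $Y:=\mathbf 1\{\tau<\infty\}\exp(\mathrm i\sum_{k<\tau}f(X_k))$. Suppose that for the tour frozen at $s_*$, the mean of $Y$ is a real number $1-r$. Then every tour as in Proposition 4 satisfies, with $t=\varepsilon_0/\eta$ and $c$ independent of $f$,*

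$$
|\mathbb EY-(1-r)|\le c\Big(r\,\mathbb E|S_{-1}-s_*|+\sqrt{r\Lambda(t)}+\Lambda(t)\Big).
$$

*Proof.* Stop the updates at time $\sigma$ as before. By (8), this changes $\mathbb EY$ by at most $2\Lambda(t)$.

Fix $z\in(0,1)$, put $\omega:=ze^{\mathrm if}$, and let $u_s$ solve $u_s=\omega(\zeta+Q_su_s)$. Then $\nu(u_s)$ is the mean of $z^\tau Y$ for the tour frozen at $s$. In particular, $r_z:=1-\operatorname{Re}\nu(u_{s_*})$ tends to $r$ as $z\uparrow1$.

The function $\phi_s:=1-u_s$ satisfies $1-\phi_s=\omega(1-Q_s\phi_s)$, and hence $|1-\phi_s|\le|1-Q_s\phi_s|$. Square and integrate. By (4) and (3),

$$
\delta\,\mathcal D_s(\phi_s)\le2\operatorname{Re}\pi\big((I-Q_s)\phi_s\big)=2\gamma\operatorname{Re}\nu(\phi_s).
$$

Thus $\|\phi_{s_*}\|^2\le cr_z$. Lemma 3 with $a=1$ gives $\|\bar u\|\vee\|\phi_s\|\le c\sqrt{r_z}$ for all $s\in K$.

The operator $\omega^{-1}-Q_s$ is symmetric for the bilinear pairing $\pi(gh)$. It maps $u_s$ to $\zeta$, and maps $u_s-u_{s_*}$ to $(Q_s-Q_{s_*})u_{s_*}$. Therefore

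$$
\gamma\,\nu(u_s-u_{s_*})=\pi\big(u_s(Q_s-Q_{s_*})u_{s_*}\big)=(\mathcal E_{s_*}-\mathcal E_s)(\phi_s,\phi_{s_*}).
$$

By (2) and the Cauchy–Schwarz inequality, $|\nu(u_s)-\nu(u_{s_*})|\le c|s-s_*|\,r_z$.

Finally, put $\Omega_k:=\prod_{j<k}\omega(X_j)$. By (6),

$$
\mathbb E[\Omega_ku_{S_k}(X_k);k<\tau]=\mathbb E[\Omega_{k+1};\tau=k+1]+\mathbb E[\Omega_{k+1}u_{S_k}(X_{k+1});k+1<\tau].
$$

Summing over $k$ gives

$$
\mathbb E[z^\tau Y]=\mathbb E\,\nu(u_{S_{-1}})+\mathbb E\sum_{k<\tau}\Omega_k(u_{S_k}-u_{S_{k-1}})(X_k).
$$

By (9), the last term has modulus at most $\eta t\sqrt{\Lambda(t)}\,\|\bar u\|\le c\sqrt{r_z\Lambda(t)}$. Let $z\uparrow1$. ∎

We now return to the full chain. The uniformity in the next result will be needed in Section 4.

**Proposition 6.** *Let $\pi(|f|)<\infty$, $\pi(f)=0$ and $\varepsilon>0$. There is a sequence $\beta_m\to0$, common to all adaptive chains with parameters in $K$ and a given $H$ in (A3), with the following property. On $\{J_m=1\}$, with conditional probability at least $1-\beta_m$ given $\mathcal F_{m-}$, there are infinitely many regenerations and*

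$$
\Big|\sum_{k=m}^nf(X_k)\Big|\le3\varepsilon n\qquad\text{for all }n\ge m .
$$

*Proof.* Take $F:=1+H+|f|$, and assume without loss of generality that $\varepsilon\le\varepsilon_0$. A tour starting at time $j$ satisfies the hypothesis of Proposition 4 with $\eta=1/j$. Call it *heavy* if $W>\varepsilon j$. This has conditional probability at most $\Lambda(\varepsilon j)$, which is summable in $j$.

If a tour that is not heavy starts at time $j$, let $\xi_j$ be the sum of $f$ over it. Otherwise let $\xi_j:=0$. Let $\mathcal H_j$ be the $\sigma$-field of the filtration $(\mathcal F_{k-})$ stopped at the first regeneration at or after time $j$. Then $\xi_j$ is $\mathcal H_{j+1}$-measurable, and we claim that

$$
\mathbb P(|\xi_j|>t\mid\mathcal H_j)\le\Lambda(t)\quad(t>0),\qquad |\mathbb E[\xi_j\mid\mathcal H_j]|\le o(1), \tag{13}
$$

where the $o(1)$ is deterministic.

The first bound follows from (8). For the second, put $L:=j^{1/4}$, and couple the tour with the one frozen at $S_{j-1}$. While the accumulated weight is at most $L$, at most $L$ steps are made and the parameters differ by at most $L/j$. By (2), the two tour sums, restricted to $\{W\le L\}$, can be made equal with probability at least $1-cL^2/j$. Their means thus differ by at most $cL^3/j$. By (8), the part $\{W>L\}$ contributes at most $L\Lambda(L)+\int_L^\infty\Lambda$ to the mean of $\xi_j$, and at most the same amount to the mean of the frozen sum. The latter mean is zero by (7). This proves (13).

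The conditional second moment of $\xi_j$ is at most $2\int_0^{\varepsilon j}t\Lambda(t)\,dt$, and

$$
\sum_jj^{-2}\int_0^{\varepsilon j}t\Lambda(t)\,dt\le c\int_0^\infty\Lambda(t)\,dt<\infty .
$$

For square integrable martingale differences $d_j$, the maximal inequality of [8] states that

$$
\mathbb P\Big(\sup_{n\ge m}\frac1n\Big|\sum_{j=m}^nd_j\Big|>\varepsilon\Big)\le\varepsilon^{-2}\sum_{j\ge m}j^{-2}\,\mathbb Ed_j^2 .
$$

Apply it to $d_j=\xi_j-\mathbb E[\xi_j\mid\mathcal H_j]$. With conditional probability tending to one as $m\to\infty$, no heavy tour starts at or after $m$, and $|\sum_{j=m}^n\xi_j|\le2\varepsilon n$ for all $n\ge m$. In that case all the tours are finite, and $\sum_{j=m}^n\xi_j$ differs from $\sum_{k=m}^nf(X_k)$ by at most the weight of one tour, which is at most $\varepsilon n$. ∎

Let $\Theta(m)$ be the set of times in the tour that is in progress at time $m$. On $\mathcal R$ it is well defined for all large $m$.

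**Lemma 7.** *Let $m_n\to\infty$ and $\ell_n\to\infty$, and let $g_n\to0$ pointwise. Then, in probability on $\mathcal R$,*

$$
\sum_{k\in\Theta(m_n)}|g_n(X_k)|\to0,\qquad\frac1{\ell_n}\sum_{m_n<j\le m_n+\ell_n}J_j\to\gamma .
$$

*Proof.* Use the notation of the preceding proof, with $f=\mathbf 1_C-\pi(C)$. Almost surely there are only finitely many heavy tours. On $\mathcal R$, the tour $\Theta(m)$ is therefore not heavy for large $m$. If such a tour starts at time $j$ and has length greater than $L$, then $L\vee(m-j)<W\le\varepsilon j$. Hence, by (8),

$$
\limsup_{m\to\infty}\mathbb P(\mathcal R,\ |\Theta(m)|>L)\le\sum_{l\ge0}\Lambda(L\vee l),
$$

which tends to zero as $L\to\infty$. If $|\Theta(m)|\le L$, the tour has at most $L$ possible starting times. The probability that this happens and the first sum exceeds $\epsilon$ is at most $L\sum_{k<L}\nu\bar P^k(|g_n|>\epsilon/L)$, which tends to zero. This proves the first claim.

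By (13), the $\xi_j$ are uniformly integrable and their conditional means tend to zero. Their average over $(m_n,m_n+\ell_n]$ thus tends to zero in $L^1$. By the first claim with $g_n=1/\ell_n$, the two boundary tours are negligible. So the average of $\mathbf 1_C(X_k)$ over this window tends to $\pi(C)$ in probability on $\mathcal R$. The second claim follows, because the variables $J_j-\zeta(X_{j-1})$ are bounded martingale differences. ∎

*Proof of Theorem 1.* For (i), apply Proposition 6 to $f-\pi(f)$ at the first regeneration after time $N$, which is finite on $\mathcal R$. The probability that $\mathcal R$ occurs and $\limsup_n|n^{-1}\sum_{k\le n}f(X_k)-\pi(f)|>3\varepsilon$ is at most $\sup_{m\ge N}\beta_m$. Let $N\to\infty$ and then $\varepsilon\to0$.

We prove (ii) in three steps, with $F:=1+H$.

*Step 1: centring.* For the tour frozen at $s_*$, consider the continuous function

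$$
\chi_n(a):=\mathbb E\exp\Big(\mathrm i\sum_{k<\tau}[f_n(X_k)-a]\Big),\qquad a\in\mathbb R .
$$

It converges uniformly to $\mathbb Ee^{-\mathrm ia\tau}$. Since $\mathbb E\tau=1/\gamma$, the imaginary part of the limit changes sign at $a=0$. There are therefore numbers $a_n'\to0$ for which $\chi_n(a_n')$ is real for large $n$.

Replacing $f_n$ by $f_n-a_n'$ multiplies both expectations in (ii) by the same number of modulus one. So we may assume that $\chi_n(0)=1-r_n$ with $0\le r_n\to0$. We shall show that

$$
\mathbb E\Big[\exp\Big(\mathrm i\sum_{k=1}^nf_n(X_k)\Big);\mathcal A\Big]-\mathbb P(\mathcal A)\,e^{-\gamma nr_n}\to0. \tag{14}
$$

This suffices, because $(Z_k)$ is itself an adaptive chain with constant parameter, and $\mathcal R$ has probability one for it by the ergodic theorem.

*Step 2: a window ending at time $n$.* Suppose that $m=m_n\to\infty$ and $\ell=n-m\to\infty$, with $\ell r_n\le L$. Let $V_n$ be $\mathcal F_m$-measurable with $|V_n|\le1$. We claim that

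$$
\mathbb E\Big[V_n\Big\{\exp\Big(\mathrm i\sum_{m<k\le n}f_n(X_k)\Big)-e^{-\gamma\ell r_n}\Big\};\mathcal A\Big]\to0. \tag{15}
$$

Let $Y_j$ be the variable of Lemma 5 for $f_n$ and the tour starting at time $j$, and put

$$
\Pi:=\prod_{m<j\le n:\ J_j=1}\frac{Y_j}{1-r_n}.
$$

For large $n$, this product and all its partial products are bounded by $e^{2L}$. On $\{J_j=1\}$, the product of the factors before $j$ is $\mathcal F_{j-}$-measurable. Write $\Pi-1$ as a telescoping sum, and apply Lemma 5 with $\eta=1/j$ to each term. With $\Lambda_m:=\sum_{j>m}\Lambda(\varepsilon_0j)$, the Cauchy–Schwarz inequality gives

$$
|\mathbb E[\Pi\mid\mathcal F_m]-1|\le ce^{2L}\Big(L\,\mathbb E\Big[\sup_{j\ge m}|S_j-s_*|\,\Big|\,\mathcal F_m\Big]+\sqrt{L\Lambda_m}+\Lambda_m\Big).
$$

We have $\Lambda_m\to0$, the bounded supremum tends to zero on $\mathcal A$, and $\mathbb P(\mathcal A\mid\mathcal F_m)\to\mathbf 1_{\mathcal A}$ in $L^1$. It follows that $\mathbb E[V_n(\Pi-1);\mathcal A]\to0$.

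By Lemma 7, the number of factors in $\Pi$ is $(\gamma+o(1))\ell$, and the sums of $|f_n|$ over $\Theta(m)$ and $\Theta(n)$ tend to zero, both in probability on $\mathcal A$. Hence

$$
e^{-\gamma\ell r_n}\Pi-\exp\Big(\mathrm i\sum_{m<k\le n}f_n(X_k)\Big)\to0
$$

in probability on $\mathcal A$. This proves (15).

*Step 3: conclusion.* Passing to subsequences, we may assume that $nr_n$ either is bounded or tends to infinity.

In the first case, let $m_n\to\infty$ so slowly that $m_n/n\to0$ and $\sum_{k\le m_n}f_n(X_k)\to0$ in probability. Then (14) follows from (15) with $V_n=1$.

In the second case, take $\ell=\lfloor L/r_n\rfloor$ and $V_n=\exp(\mathrm i\sum_{k\le m}f_n(X_k))$. By (15), the modulus of the first term in (14) has upper limit at most $e^{-\gamma L}$. As $L$ is arbitrary, both terms in (14) tend to zero. ∎

## 4. Limit laws of the adaptive Metropolis algorithm

Let $\pi$ be a probability density on $\mathbb R^d$ with mean $m_\pi$ and covariance $v_\pi$, and let $\mathbb X:=\{\pi>0\}$. To each positive definite matrix $v$ we attach a symmetric proposal density $q_v$. The Metropolis kernel $P_v$ has the form of Section 2, with

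$$
p_v(x,y)=\frac{q_v(y-x)}{\pi(x)\vee\pi(y)} .
$$

We use the recursion of [21]. Fix $\kappa\ge0$, a burn-in length $N_b\ge0$, a point $X_0=M_0=x_0\in\mathbb X$ and a positive definite $\Sigma_0$. The state $X_{n+1}$ is drawn from $P_{\Sigma_0}(X_n,\cdot)$ if $n<N_b$, and from $P_{\Sigma_n}(X_n,\cdot)$ otherwise. With $\Delta_n:=X_n-M_{n-1}$,

$$
M_n=M_{n-1}+\frac{\Delta_n}{n+1},\qquad
\Sigma_n=\frac{n\Sigma_{n-1}+\Delta_n\Delta_n^T+\kappa I}{n+1}. \tag{16}
$$

The ideal chain $(Z_k)$ is the stationary Metropolis chain with $v=v_\pi+\kappa I$. For a fixed $\theta>0$, we allow any one of the following proposals.

**(P1)** $q_v$ is a Student density with scale matrix $\theta v$ and a fixed number of degrees of freedom.

**(P2)** $q_v=(1-\vartheta)N(0,\theta v)+\vartheta q_0$, a defensive mixture of the kind used in [20]. Here $0<\vartheta<1$, and $q_0$ is a bounded symmetric density with $\inf_ze^{a|z|^2}q_0(z)>0$ for every $a>0$.

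**(P3)** $q_v=N(0,\theta v)$, and at least one of the following holds: $\pi$ has bounded support; every $P_v$ has a spectral gap; or for every $a>0$ there is $c_a>0$ such that

$$
\pi\Big(\frac{x+y}2\Big)\ge c_ae^{-a|x-y|^2}\big(\pi(x)\wedge\pi(y)\big),\qquad x,y\in\mathbb R^d. \tag{17}
$$

Condition (17) only forbids very deep valleys. It holds if the sets $\{\pi\ge t\}$ are convex, and it holds if $\log\pi$ is uniformly continuous.

Define the stability event

$$
\mathcal G:=\Big\{\liminf_{n\to\infty}\big(|M_n|+|\Sigma_n|\big)<\infty,\quad\sup_n|\Sigma_n^{-1}|<\infty\Big\},
$$

where $|\cdot|$ denotes the Euclidean norm of a vector or a matrix. If $\kappa>0$, the second requirement is automatic. In that case $\mathcal G$ fails only if the estimates tend to infinity.

We also consider a version of the re-projection scheme of [3]. Choose increasing compact sets of pairs $(M,\Sigma)$ with $\Sigma$ positive definite, such that each contains $(M_0,\Sigma_0)$ and every compact set of such pairs lies in one of them. Take $N_b=0$, and start with the first set active. Whenever $(M_n,\Sigma_n)$ leaves the active set, reset $(X_n,M_n,\Sigma_n)$ to its initial value and activate the next set. The time index $n$ is not reset.

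**Theorem 8.** *Let $\pi$ be a probability density on $\mathbb R^d$ with $\int|x|^2\pi(x)\,dx<\infty$, and let one of (P1)–(P3) hold.*

*(i) Almost surely on $\mathcal G$, we have $(M_n,\Sigma_n)\to(m_\pi,v_\pi+\kappa I)$. For every integrable $f$, almost surely on $\mathcal G$,*
$$
\frac1n\sum_{k=1}^nf(X_k)\to\pi(f).
$$

*(ii) If $\mathbb P(\mathcal G)>0$, then Theorem 1(ii) and Corollary 2 hold with $\mathcal A=\mathcal G$ and with the ideal chain $(Z_k)$. In particular, (1) holds.*

*(iii) $\mathbb P(\mathcal G)\to1$ as $N_b\to\infty$.*

*(iv) With re-projections, there are almost surely finitely many resets, and (i) and (ii) hold with $\mathcal G$ replaced by the whole probability space.*

**Remark 9.** For the targets and the algorithm of [21, Theorem 10], the estimates converge almost surely [21, Remark 11], so $\mathbb P(\mathcal G)=1$. Each $P_v$ is then geometrically ergodic [21, Proposition 15], and thus has a spectral gap by reversibility [18]. For these targets, Theorem 8 extends the strong law of [21] to all of $L^1(\pi)$ and its central limit theorem to all of $L^2(\pi)$. It also transfers every limit law of functions with infinite variance.

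The proof of Theorem 8 is given after three lemmas. We use the parameter

$$
S_n:=(M_n,\ \Sigma_n+M_nM_n^T),
$$

which takes values in the open convex set $\mathbb S:=\{(y,A):A-yy^T\text{ is positive definite}\}$. Put $h(x):=(x,xx^T+\kappa I)$ and $s_*:=\pi(h)\in\mathbb S$. Expanding (16) gives, for $1\le m\le n$,

$$
(n+1)S_n=mS_{m-1}+\sum_{k=m}^n\Big[h(X_k)+\frac{(0,\Delta_k\Delta_k^T)}{k+1}\Big]. \tag{18}
$$

The case $m=n$ shows that (A3) holds with $H(x)=c(1+|x|^2)$ and $n_0=N_b$. Let

$$
C:=\{x\in\mathbb X:|x|\le R_0,\ \pi(x)\le R_0\},
$$

where $R_0$ is so large that $x_0\in C$ and $\pi(C)>0$. The first lemma is proved in Appendix B.

**Lemma 10.** *Under any of (P1)–(P3), assumptions (A1) and (A2) hold with this set $C$.*

**Lemma 11.** *Almost surely on $\mathcal G$, there is a compact $K_0\subset\mathbb S$ such that $(X_n,S_n)\in C\times K_0$ infinitely often.*

*Proof.* Put $\rho_n:=|M_n|^2+\operatorname{trace}\Sigma_n$. By (18), $(n+1)\rho_n\ge n\rho_{n-1}+|X_n|^2$. Fix an integer $R$, and consider the event that $\rho_n\le R$ infinitely often and $\Sigma_n\ge I/R$ for all $n$. The union of these events is $\mathcal G$.

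If $\rho_n\le R$ and $n\ge2$, then some $k\in(n/2,n]$ has $|X_k|^2\le3R$ and $\rho_k\le2R$. As long as the chain stays at this point $X_k$, the convex combinations (16) keep the parameter in a compact set $K_0$ depending only on $R$. Put

$$
A_n:=\{|X_n|^2\le3R,\ S_n\in K_0\}.
$$

Then either infinitely many proposals are accepted at times when $A_n$ holds, or $X_n$ is eventually constant and $A_n$ holds for all large $n$.

On $A_n$, the proposal density is bounded above everywhere, and is bounded below for moves into $C$. So the conditional probability of accepting a proposal is at most $c/(R_0\vee\pi(X_n))$, while that of accepting one in $C$ is at least $c^{-1}/(R_0\vee\pi(X_n))$. In both of the above cases

$$
\sum_n\frac{\mathbf 1_{A_n}}{R_0\vee\pi(X_n)}=\infty,
$$

in the first case by Lévy's lemma. By the same lemma, $A_n\cap\{X_{n+1}\in C\}$ occurs infinitely often. For large $n$, the parameter $S_{n+1}$ then lies in a slightly larger compact set. ∎

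In the next lemma, regenerations are defined by (6) for the set $K$, at those steps that use a parameter in $K$.

**Lemma 12.** *For each compact $K_0\subset\mathbb S$ there are a compact $K\supset K_0$ and a sequence $\beta_m\to0$, independent of $N_b$, with the following property. On $\{J_m=1,\ S_{m-1}\in K_0\}$,*

$$
\mathbb P(\mathcal R\text{ occurs and }S_n\in K\text{ for all }n\ge m\mid\mathcal F_{m-})\ge1-\beta_m .
$$

*Proof.* We may assume that $K_0$ is convex and contains $s_*$. Let $K\subset\mathbb S$ be a closed $\epsilon$-neighbourhood of $K_0$. Apply Proposition 6 to the coordinates of $h-s_*$ and to the process whose parameter is frozen when it would first leave $K$ after time $m-1$. This process has the same states $X_k$ as the AM chain, up to and including the exit time.

Up to and including that time, (18) shows that the distance from $S_n$ to the segment between $S_{m-1}$ and $s_*$ is at most

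$$
\frac1{n+1}\Big|\sum_{k=m}^n[h(X_k)-s_*]\Big|+\frac c{m(n+1)}\sum_{k=m}^n(1+|X_k|^2).
$$

The second sum is controlled by the trace of the first. Hence, with conditional probability tending to one as $m\to\infty$, the whole expression is below $\epsilon$ for all $n\ge m$ and there are infinitely many regenerations. On that event no exit occurs, and $\mathcal R$ holds. ∎

*Proof of Theorem 8.* Fix a compact $K_0$. If $(X_n,S_n)\in C\times K_0$ infinitely often, then almost surely there are infinitely many $m$ with $J_m=1$ and $S_{m-1}\in K_0$. Apply Lemma 12 at the first such $m\ge N$, and let $N\to\infty$. Together with Lemma 11, this shows that $\mathcal G\subset\mathcal R$ up to a null set. The reverse inclusion is clear.

Theorem 1(i) now gives the strong law on $\mathcal G$. Applied to $h$, it shows through (18) that $S_n\to s_*$ on $\mathcal G$. This proves (i), and (ii) follows from Theorem 1(ii). These arguments apply equally to an AM chain started at any deterministic time from any state.

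For (iii), note that the burn-in is an aperiodic Harris recurrent Metropolis chain with invariant law $\pi$ [22]. As $N_b\to\infty$, the law of $X_{N_b}$ therefore tends to $\pi$ in total variation, and $S_{N_b}\to s_*$ in probability by (18). Let $K_0$ be a compact neighbourhood of $s_*$, and fix $L$. During the next $L$ steps, the parameter remains close to $s_*$ with probability tending to one. By (2), the states and regeneration indicators of these steps converge in total variation to those of the stationary ideal chain. That chain regenerates within $L$ steps with probability tending to one as $L\to\infty$. Now apply Lemma 12.

For (iv), use Lemma 12 with $K_0=\{S_0\}$. After sufficiently many resets, the active set contains $K$ and the time is large. Since $x_0\in C$, a reset is followed immediately by a regeneration with probability $\delta\pi(C)$. Each late reset is therefore the last one with conditional probability at least $\delta\pi(C)/2$, and the number of resets is almost surely finite.

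Finally, consider the process that follows the re-projected algorithm up to time $n_0$ and is never reset afterwards. On the event that the re-projected algorithm has no reset after $n_0$, the two processes agree and $\mathcal G$ holds. Apply the preceding arguments with this event as $\mathcal A$, and let $n_0\to\infty$. ∎

## Appendix A: Proof of Lemma 3

We first prove a resolvent bound. Let $s\in U$, and let $w$ and $\ell$ be bounded functions such that

$$
w=\omega(Q_sw+\ell),\qquad|\pi(\ell g)|\le A\|g\|\quad\text{for all bounded }g .
$$

We claim that $\|w\|\le cA$. Taking $g$ to be the complex conjugate of $\ell$ and using (3), we get $\pi(|\ell|^2)\le2A^2$. We also have $|w|\le|Q_sw+\ell|$, and $Q_s$ is a contraction for $\mathcal D_s$. So (4) gives

$$
\delta\,\mathcal D_s(w)\le2A\|Q_sw\|+2A^2\le cA\,\mathcal D_s(w)^{1/2}+2A^2,
$$

which proves the claim.

Let $T$ be either $Q_s-Q_{s_*}$ or $\partial^\alpha Q_s$ with $1\le|\alpha|\le D+2$. Then
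$$
Tg(x)=\int[g(y)-g(x)]\,p(x,y)\pi(dy)
$$
for a symmetric $p$ with $|p|\le\bar p$. Consequently,

$$
T1=0,\qquad|\pi(g'\,Tg)|\le\Gamma\|g'\|\,\|g\| .
$$

The difference $w=u_s-u_{s_*}$ satisfies the above equation with $\ell=(Q_s-Q_{s_*})(u_{s_*}-a)$. Hence $\|u_s-a\|\le c\|u_{s_*}-a\|$ on $U$.

By (A2), the map $s\mapsto Q_s$ is of class $C^{D+2}$ in the operator norm on bounded functions. Since $\sup|\omega|<1$, the map $s\mapsto u_s$ is of the same class in the supremum norm. For $\alpha\ne0$, the derivative $w=\partial^\alpha u_s$ satisfies the above equation with

$$
\ell=\sum_{\alpha'\le\alpha,\ \alpha'\ne\alpha}\binom\alpha{\alpha'}(\partial^{\alpha-\alpha'}Q_s)\,\partial^{\alpha'}(u_s-a).
$$

Induction on $|\alpha|$ gives

$$
\|\partial^\alpha(u_s-a)\|\le c\|u_{s_*}-a\|,\qquad s\in U,\ |\alpha|\le D+2. \tag{19}
$$

It remains to take the supremum over $s$ inside the norm, and here the finite dimension of the parameter is used. Choose a smooth $\chi$ with compact support in $U$ and equal to one on $K$. On a cube containing $U$, expand in a Fourier series:

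$$
\chi(s)(u_s(x)-a)=\sum_{j\in\mathbb Z^D}g_j(x)e^{\mathrm i\lambda j\cdot s},
$$

where $\lambda>0$ is determined by the cube. Integration by parts shows that $\sup|g_j|=O((1+|j|)^{-D-2})$. Combined with Minkowski's inequality and (19), it also shows that

$$
\|g_j\|\le c(1+|j|)^{-D-2}\|u_{s_*}-a\| .
$$

The function $\bar u:=\sum_j(1+\lambda|j|)|g_j|$ is therefore bounded, and satisfies both pointwise inequalities of the lemma. By the first inequality in (3),

$$
\|\bar u\|\le\sum_j(1+\lambda|j|)\|g_j\|\le c\|u_{s_*}-a\| . \qquad∎
$$

## Appendix B: Proof of Lemma 10

Let $v$ range over a compact set. In all three cases, $q_v$ is then bounded below on bounded sets. So $p_v$ is positive everywhere and bounded below on $C\times C$.

Suppose that $q_v$ is Gaussian or a scale mixture of Gaussians. Then $q_v(y-x)$ and $\pi(x)\wedge\pi(y)$ are positive semidefinite kernels, and so is their product. Hence $P_v$ is a positive operator; compare [7]. Under (P2) it follows that $P_v\ge-\vartheta I$. This proves (A1).

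For (A2), we take $\bar p(x,y)=\bar q(y-x)/(\pi(x)\vee\pi(y))$, where $\bar q$ is an integrable even function dominating $q_v$ and its derivatives in the parameter. Under (P1), a multiple of $q_I$ will do. Under (P2), a multiple of $q_0$ will do. In both cases $\bar q\le cq_v$, which gives (A2).

Under (P3), put

$$
\mathcal E^{(a)}(g):=\iint|g(x+z)-g(x)|^2\big(\pi(x)\wedge\pi(x+z)\big)e^{-a|z|^2}\,dz\,dx .
$$

We can take $\bar q(z)=ce^{-a|z|^2}$ for some $a>0$, and we have $q_v(z)\ge c^{-1}e^{-a'|z|^2}$ for some $a'$. By iteration, it is enough to prove that $\mathcal E^{(a)}\le c\,\mathcal E^{(2a)}$ for every $a>0$.

This is obvious if the support is bounded. If the kernels have spectral gaps, both forms are comparable to $\operatorname{Var}_\pi(g)$. Finally, assume (17), with $c_a\le1$. Split the increment of $g$ at the midpoint $x+z/2$, and apply (17) with $a/2$ in place of $a$. After the substitution $z=2z'$, we obtain

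$$
\mathcal E^{(a)}(g)\le4\cdot2^d\,c_{a/2}^{-1}\,\mathcal E^{(2a)}(g). \qquad∎
$$

## Appendix C: An adaptive chain that escapes

Adaptively changed conductances can make a recurrent walk transient [1]. The following example shows that this can happen even at speed $O(1/n)$. The event $\mathcal R$ therefore cannot be omitted from Theorem 1.

**Proposition 13.** *There is an adaptive chain satisfying (A1)–(A3), with $H$ constant and $S_n\in[-1,1]$, that avoids $C$ forever with positive probability.*

*Proof.* Let $\mathbb X:=\{(i,j)\in\mathbb Z^2:0\le j\le i\}$ and $\pi(i,j)\propto8^j16^{-i}$. Let $\mathbb S:=(-2,2)$ and $a_i(s):=32^{(-1)^is}$. From $(i,j)$, the chain jumps right, left, up or down with probabilities $10^{-5}2^{-j}$ times

$$
a_i(s),\qquad16a_{i-1}(s),\qquad4,\qquad1,
$$

respectively. Jumps out of $\mathbb X$ are suppressed. These kernels are lazy and $\pi$-reversible. They satisfy (A1) and (A2) with $C=\{(0,0)\}$, if a fixed part of the holding probability at the origin is included in $p_s$.

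When $X_n=(i,j)$, move the parameter towards $(-1)^i$ by $H/n$, stopping if this goal is reached. Here $H\ge4$ is a large constant. We observe the process at its jump times while $0<j<i$, and put $y:=i-j$ and $z:=n2^{-j}$. A prime denotes the value at the next jump.

Whatever the parameter in $[-1,1]$, a jump is vertical with probability at least $5/549$, and is then upward with probability $4/5$. The mean holding time is at most a constant times $2^j$. So, with $\epsilon:=1/1098$ and an absolute constant $A$,

$$
\mathbb E\,2^{-(j'-j)}\le1-2\epsilon,\qquad\mathbb Ez'\le(1-2\epsilon)z+A .
$$

At most $4n/H$ steps are taken before the parameter reaches its goal. A jump occurs during these steps with probability at most $4z/H$. Once the goal is reached, the four weights are $32,\frac12,4,1$, and the mean increment of $y$ is $0.76$. Hence $\mathbb E(y'-y)\ge1/2$ whenever $z\le H/100$.

Put $V:=e^{-\epsilon y}(B+z)$ with $B:=8A/\epsilon$. Since $|y'-y|=1$,

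$$
e^{\epsilon y}\,\mathbb EV'\le B\,\mathbb Ee^{-\epsilon(y'-y)}+(1-\epsilon)z+2A .
$$

If $z\le H/100$, the expectation on the right is at most $1-\epsilon/4$, so the right side is at most $B+z$. If $z>H/100$, that expectation is at most $1+2\epsilon$, and the same conclusion holds provided $H$ is large enough.

Thus $V$ and $2^{-j}$ are supermartingales until $y=0$ or $j=0$. Start at time zero from $(i,2)$ with $S_0=(-1)^i$. The probability of ever reaching $y=0$ or $j=0$ is at most $e^{-\epsilon(i-2)}+1/4$, which is less than one for large $i$. ∎
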